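\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Xc}{\mathcal X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
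\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{The holomorphic formula for jump-diffusions:\\ existence and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holomorphic formula of Cuchiero, Primavera and Svaluto-Ferro computes expectations of power series of a jump-diffusion from a linear ODE for the coefficients. It is a verification result: a convergent solution of the ODE, a martingale property and an integrability condition have to be supplied. We derive all three from conditions on the characteristics alone, in any dimension and allowing jumps of infinite variation. The conditions concern the symbol of the generator along the outer normals of complex neighbourhoods of the state space. For inward jumps, and apart from a borderline case, the sign of this symbol decides whether the ODE is well posed on a given convex circular domain. On a compact interval we obtain an exact criterion: the formula holds for every drift if and only if the diffusion coefficient has exactly two zeros in the relevant complex disc. An example with polynomial coefficients shows that no unconditional formula exists. Applications include multi-type $\Lambda$-Wright--Fisher processes with arbitrary holomorphic drift, and jump-diffusions on $\R^d$ with state-dependent intensity.
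\end{abstract}

\tableofcontents

\section{Introduction}

We want to read off from the characteristics of a jump-diffusion $X$ whether the expectation of a power series of $X_t$ is a convergent power series in the initial value, with coefficients solving a linear ordinary differential equation (ODE).

For polynomial processes \cite{CKT,FL} moments are obtained from a finite-dimensional linear ODE. Cuchiero, Primavera and Svaluto-Ferro \cite{CPS} replaced polynomials by holomorphic functions $h_\bu(x)=\sum_\alpha\bu_\alpha x^\alpha/\alpha!$. Their main result, Theorem~3.20, is the \emph{holomorphic formula}
\begin{equation}\label{formula}
\E[h_\bu(X_T)]=h_{\bc(T)}(x_0),\qquad \partial_t\bc(t)=L(\bc(t)),\quad \bc(0)=\bu,
\end{equation}
where $L$ is the generator acting on coefficients. The theorem assumes that this infinite system has a solution whose power series converges, together with a martingale and an integrability condition. In \cite{CPS} these hypotheses are checked for finite Markov chains, for one-dimensional L\'evy and affine processes, and for certain processes on $[0,1]$ that are dual to a Markov chain.

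One would like to drop the hypotheses altogether. This is impossible: in Example~\ref{ex:cheb} all coefficients are polynomials, and yet $\E[X_t]$ is not a real analytic function of $x_0$. So the question is for which characteristics \eqref{formula} holds.

Our answer is expressed through the symbol $Q(z,p)=e^{-p^\top z}(\A e^{p^\top\cdot})(z)$ of the generator $\A$. We surround the state space by complex domains that the jumps do not leave, and evaluate $Q$ at a boundary point $z$, with $p$ a large multiple of the outer normal at $z$. There are three main results.

Theorem~\ref{thm:main} proves \eqref{formula} and all three of its hypotheses, together with uniqueness for the ODE, under either of two conditions. The first asks that the second-order part of the symbol have negative real part near the innermost boundary and not vanish further out. It places no sign or size restriction on the drift and the jump intensity. The second is an upper bound on the real part of the full symbol, and it covers pure-jump processes.

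Theorem~\ref{thm:sign} gives a converse. If the real part of the symbol is positive to leading order at a single boundary point, the ODE is ill posed on the domain.

Theorem~\ref{thm:1d} settles the case of a compact interval. For a given diffusion coefficient $a$, formula \eqref{formula} holds for all drifts and all holomorphic test functions if and only if $a$ has exactly two zeros in the smallest closed disc about the origin that contains the interval.

Three cases remain open. We do not decide well-posedness when the real part of the symbol vanishes to leading order. We have no exact analogue of Theorem~\ref{thm:1d} for $d\ge2$. On unbounded state spaces we need a non-degenerate diffusion and, if there are jumps, bounded coefficients. Thus the results of \cite{CPS} on affine processes and on L\'evy processes without Gaussian part are not contained in ours.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:holo} contains the main results and their applications, and Section~\ref{sec:aff} treats the Riccati equation. The estimates and the longer proofs are in the appendices.

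\subsection{Relation to the literature}

Formula \eqref{formula} for continuous one-dimensional processes goes back to \cite{CST}, where the Wright--Fisher diffusion is handled by duality. Its recent extension to signatures of jump-diffusions \cite{CPS2} refers to the examples of \cite{CPS} for solvability in the holomorphic case. Existence theorems for related linear and Riccati equations are known for functionals of Ornstein--Uhlenbeck processes \cite{ALL} and for the Brownian signature \cite{AAS}. For $\Lambda$-Wright--Fisher processes with polynomial drift there is a different representation, by Bernstein duality; see \cite{Hum}. We know of no earlier general criterion in terms of $(b,a,K)$.

On the analytic side, the closest results concern local operators. Carlson \cite{Car} shows, for periodic operators in one variable, that a leading coefficient with positive real part on a strip gives a holomorphic semigroup on the Hardy space of the strip. The heat equation on spaces of holomorphic functions is studied in \cite{SW,ET}, and first-order generators on the disc in \cite{ACP}. Continuation across non-characteristic boundaries is due to Zerner \cite{Zer}, and growth of order $e^{C\sqrt\mu}$ in the spectral parameter is familiar from \cite{BdM}. Theorem~\ref{thm:sign}(ii) is in the spirit of Mizohata's necessary conditions \cite{Miz}.

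Our proofs borrow ellipticity with a parameter from Agmon \cite{Agm} and the correction of almost holomorphic functions from H\"ormander \cite{Hor}. The computation at a maximum point is a weighted relative of Jack's lemma \cite{Jack}. We use these tools in weighted supremum norms, in which the jump operator can be controlled.

\subsection{Terminology}

A real $C^2$ function on an open subset of $\C^d$ is \emph{plurisubharmonic} if its complex Hessian is positive semidefinite. An open set is \emph{pseudoconvex} if it has a plurisubharmonic exhaustion function. Convex functions and convex sets have these properties, and all our examples are convex. A set or function is \emph{circular} if it is invariant under $z\mapsto e^{i\theta}z$, $\theta\in\R$. The letters $C,c$ denote positive constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

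We write $|z|$ for the Euclidean norm and $z^\top w=\sum_iz_iw_i$ for the bilinear product on $\C^d$. The space $H(U)$ of holomorphic functions on $U$ carries the topology of locally uniform convergence, and $\partial,\bar\partial$ are the Wirtinger derivatives. For real $\rho$ we have $\rho(z+\zeta)=\rho(z)+\re(2\partial\rho(z)^\top\zeta)+o(|\zeta|)$.

Let $P_R$ be the open polydisc about $0$ with polyradius $R$. For a closed set $S\subseteq\R^d$ put $R(S)_i=\sup_{x\in S}|x_i|$. As in \cite{CPS}, $\Oc(S)$ consists of the functions that extend holomorphically to $P_{R(S)+\eps}$ for some $\eps>0$.

\subsection{Jump-diffusion processes}

Let $F$ be a $\sigma$-finite measure on a measurable space $E$, and consider
\begin{equation}\label{gen}
\A f=b^\top\nabla f+\tfrac12\Tr(a\nabla^2f)+\int_E\lambda(\cdot,y)\big(f(\cdot+j(\cdot,y))-f-\nabla f^\top j(\cdot,y)\big)F(dy).
\end{equation}
An \emph{$S$-valued jump-diffusion} with generator $\A$ is a c\`adl\`ag special semimartingale $X$ in $S$ with differential characteristics $(b,a,K)(X_-)$. Here $K(x,\cdot)$ is the image of $\lambda(x,y)F(dy)$ under $j(x,\cdot)$, with the origin removed. As in \cite{CPS}, the process is assumed to be given. We take $X_0=x_0\in S$ and set $N^f_t=f(X_t)-f(x_0)-\int_0^t\A f(X_{t'})dt'$.

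Let $\V$ be a space of holomorphic functions on a connected open set containing $S\cup\{0\}$, with $\A\V\subseteq\V$. We write $h_\bu$ for the element of $\V$ whose derivatives at $0$ are $\bu=(\bu_\alpha)_{\alpha\in\mathbb N_0^d}$, and define $L$ by $\A h_\bu=h_{L(\bu)}$. The hypotheses of \cite[Theorem~3.20]{CPS} are the following.
\begin{enumerate}
\item[(H1)] There is $\bc$ with $h_{\bc(t)}\in\V$ and $\bc(t)=\bu+\int_0^tL(\bc(t'))dt'$ componentwise, such that $h_{\bc(t)}=h_\bu+\int_0^th_{L(\bc(t'))}dt'$ on $S$, for $t\in[0,T]$.
\item[(H2)] $N^{h_{\bc(t)}}$ is a true martingale for each $t\in[0,T]$.
\item[(H3)] $\int_0^T\int_0^T\E[|\A h_{\bc(t')}(X_t)|]\,dt'dt<\infty$.
\end{enumerate}

\subsection{Complex neighbourhoods of the state space}

\begin{definition}
A \emph{gauge} for $S$ is a connected pseudoconvex open set $D\supseteq S\cup\{0\}$ together with a plurisubharmonic $\rho\in C^2(D;\R)$, such that:
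\begin{enumerate}[(i)]
\item $\rho<0$ on $S\cup\{0\}$, and $s^*:=\sup_D\rho\in(0,\infty]$;
\item for $0<s<s^*$, the set $D_s:=\{\rho<s\}$ has positive distance from $\C^d\setminus D$, and $\im z$ and the first and second derivatives of $\rho$ are bounded on $D_s$.
\end{enumerate}
We put $\nu:=2\partial\rho$. The gauge is \emph{convex} or \emph{circular} if both $D$ and $\rho$ are, and \emph{bounded} if every $D_s$, $s<s^*$, is bounded.
\end{definition}

The sets $D_s$ are pseudoconvex and exhaust $D=:D_{s^*}$. Each contains a uniform neighbourhood of the smaller ones. Fix $\tau\ge0$ and define the Fr\'echet spaces
\[
\V_s:=\{f\in H(D_s):|f|_{s'}<\infty\text{ for all }0<s'<s\},\qquad |f|_{s'}:=\sup_{D_{s'}}|f(z)|e^{-\tau|z|},
\]
and $\V:=\V_{s^*}$. For a bounded gauge, $\V_s=H(D_s)$.

\section{Holomorphic jump-diffusions}\label{sec:holo}

\subsection{Characteristics and symbol}

Fix a gauge. We assume that the coefficients extend to $D$, with $\lambda$ and $j$ jointly measurable, and that the following conditions hold for all $0<s<s^*$.
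\begin{enumerate}
\item[(C1)] The maps $b$, $a=a^\top$, $j(\cdot,y)$ and $\lambda(\cdot,y)j(\cdot,y)j(\cdot,y)^\top$ are holomorphic on $D$, and $a,b$ are bounded on $D_s$.
\item[(C2)] $\sup_{D_s}\int_E|\lambda|\big(|j|^21_{\{|j|\le1\}}+(|j|+e^{\tau|j|})1_{\{|j|>1\}}\big)dF<\infty$, and
\[
\eta(\eps):=\sup_{D_s}\int_E|\lambda||j|^21_{\{|j|\le\eps\}}dF\to0\quad\text{as }\eps\to0 .
\]
\item[(C3)] For $z\in D$, $y\in E$ and $\theta\in[0,1]$, the point $z+\theta j(z,y)$ lies in $D$ and satisfies $\rho(z+\theta j(z,y))\le\max\{\rho(z),0\}$.
\end{enumerate}
The first two are regularity conditions. The third says that jumps do not leave the sets $D_s$.

\begin{example}\label{ex:res}
We speak of \emph{resampling jumps} on $D$ if $j(z,y)=\gamma(y)(x(y)-z)$ with $\gamma(y)\in[0,1]$ and $x(y)\in S$, if $\lambda(\cdot,y)\in H(D)$, and if $\int\gamma^2\sup_B|\lambda|\,dF<\infty$ for every compact $B\subset D$. For a bounded convex gauge, (C2) follows by dominated convergence and (C3) by convexity. Moreover $\rho(z+j)\le(1-\gamma)\rho(z)$, so that for $0<s<s^*$
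\begin{equation}\label{inward}
\rho(z+j(z,y))\le\rho(z)-c\,|j(z,y)|\qquad\text{for all $z$ near $\partial D_s$ and all $y$.}
\end{equation}
\end{example}

The next lemma is proved in Appendix~\ref{pf:lem}. If $D\supseteq P_{R(S)+\eps}$, it shows that $X$ is $\V$-holomorphic in the sense of \cite{CPS}.

\begin{lemma}\label{lem:basic}
Assume (C1)--(C3) and let $0<s\le s^*$. Then $\A$ maps $\V_s$ continuously into itself. Every $S$-valued jump-diffusion with generator $\A$ satisfies $\E[\sup_{t\le T}e^{\tau|X_t|}]<\infty$, and $N^f$ is a true martingale for all $f\in\V_s$.
\end{lemma}

We define the symbol, its second-order part along the normal, and a Pruitt-type function \cite{Pru} by
\begin{align*}
Q(z,p)&:=b^\top p+\tfrac12p^\top ap+\int_E\lambda\,(e^{p^\top j}-1-p^\top j)\,dF,\qquad q(z):=\tfrac12\nu^\top a\nu,\\
\Theta(z,\ell)&:=|a|\ell^2+\int_E|\lambda|\min\{\ell^2|j|^2,1\}\,dF,
\end{align*}
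with all coefficients evaluated at $z$. The integral in $Q$ converges if $\re p^\top j\le0$ for all $y$. For such $p$, (C2) bounds it by $\eta(\eps)|p|^2+C_\eps|p|$. By (C3) this applies to $p=\ell\nu(z)$ when $\rho(z)\ge0$ and $\ell\ge0$. In particular,
\begin{equation}\label{Qq}
\ell^{-2}Q(z,\ell\nu(z))\to q(z)\qquad(\ell\to\infty).
\end{equation}

\subsection{The holomorphic formula}

We work under one of two conditions.
\begin{enumerate}
\item[(E)] There is $s_1\in(0,s^*)$ such that
\[
\sup_{0\le\rho\le s_1}\re q<0,\qquad\text{and}\qquad\inf_{0\le\rho\le s}|q|>0\quad\text{for all }0<s<s^*.
\]
\item[(P)] The gauge is bounded, convex and circular, and for all $0<s<s^*$ and $C>0$ there is $\delta>0$ with
\[
\sup\big\{\re Q(z,\ell\nu(z))+C\,\Theta(z,\delta\ell):\ 0\le\rho(z)\le s,\ \ell\ge0\big\}<\infty .
\]
In this case $s_1$ denotes an arbitrary number in $(0,s^*)$.
\end{enumerate}
Condition (E) involves only the diffusion matrix. The bound in (P) holds, for instance, if for some $\alpha>0$, all large $\ell$ and uniformly on each set $\{0\le\rho\le s\}$,
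\begin{equation}\label{Palpha}
\re Q(z,\ell\nu(z))\le-c\,\ell^\alpha\qquad\text{and}\qquad\Theta(z,\ell)\le C\ell^\alpha .
\end{equation}
The proof of the following theorem is in Appendix~\ref{pf:main}.

\begin{theorem}\label{thm:main}
Assume (C1)--(C3) and either (E) or (P). Let $h=h_\bu\in\V$ and $T>0$.
\begin{enumerate}[(i)]
\item The equation
\begin{equation}\label{kol}
u(t)=h+\int_0^t\A u(t')\,dt',\qquad t\in[0,T],
\end{equation}
has a unique solution in $C([0,T];\V_{s_1})$. Each $u(t)$ extends to an element of $\V$.
\item Define $\bc(t)$ by $u(t)=h_{\bc(t)}$. For every $S$-valued jump-diffusion with generator $\A$, conditions (H1)--(H3) hold, and
\[
\E[h_\bu(X_T)]=h_{\bc(T)}(x_0).
\]
If $D\supseteq P_{R(S)+\eps}$, the right-hand side is the absolutely convergent series $\sum_\alpha\bc(T)_\alpha x_0^\alpha/\alpha!$.
\item If (P) holds, or if (E) holds for every $s_1<s^*$, then $u\in C^1([0,T];\V)$.
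\end{enumerate}
\end{theorem}

\begin{remark}
Parts (i) and (iii) hold whether or not the coefficients come from a process. Since $\V$ contains the functions $e^{i\xi^\top z}$, $\xi\in\R^d$, part (ii) shows that the characteristics and $x_0$ determine the law of $X_T$.
\end{remark}

\subsection{Necessary conditions for the holomorphic formula}

We first show that (C3) cannot be omitted.

\begin{example}\label{ex:cheb}
On $S=[-1,1]$ let
\[
\A f(x)=(1-x^2)f''(x)-xf'(x)+f(2x^2-1)-f(x).
\]
This operator preserves entire functions, and its diffusion coefficient satisfies (E) for confocal ellipses (see Appendix~\ref{pf:1d}). The Chebyshev polynomials satisfy $\A T_n=-(n^2+1)T_n+T_{2n}$. Conditioning on the jump times gives $\E[X_t]=\sum_{k\ge0}c_k(t)T_{2^k}(x_0)$, where
\[
c_k(t)=\int_{t_i\ge0,\ t_1+\dots+t_k\le t}\exp\Big(-2\big(t-\textstyle\sum_it_i\big)-\sum_i(4^i+1)t_i\Big)dt_1\cdots dt_k .
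\]
Restricting to $t_i\le4^{-i}t$ yields $c_k(t)\ge e^{-2(k+1)t}\,t^k\,2^{-k(k+1)}$. A function holomorphic near $[-1,1]$ has exponentially decaying Chebyshev coefficients, whereas $c_k(t)$ does not decay exponentially in $2^k$. Hence for every $t>0$ the map $x_0\mapsto\E[X_t]$ is not real analytic on $S$, and \eqref{formula} fails for $h(x)=x$.
\end{example}

Next we turn to the sign of the symbol. We call \eqref{kol} \emph{well posed on $D_s$} if it has a unique solution in $C([0,T];H(D_s))$ for every $h\in H(D_s)$. The following theorem is proved in Appendix~\ref{pf:sign}.

\begin{theorem}\label{thm:sign}
Assume (C1)--(C3) for a bounded convex gauge. Fix $T>0$ and $s\in(0,s^*)$ such that \eqref{inward} holds. Let $\alpha\in[1,2]$ be such that $\Theta(z,\ell)\le C\ell^\alpha$ for $z\in D_s$ and $\ell\ge1$. For $z_0\in\partial D_s$, let $Q^+(z_0)$ and $Q^-(z_0)$ be the upper and lower limits of
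\[
\ell^{-\alpha}\re Q(z,\ell w)\qquad\text{as }\ell\to\infty,\quad D_s\ni z\to z_0,\quad w\to\nu(z_0).
\]
\begin{enumerate}[(i)]
\item If $Q^+<0$ on $\partial D_s$, and either $\alpha=2$ or the gauge is circular, then \eqref{kol} is well posed on $D_s$.
\item If $Q^-(z_0)>0$ for some $z_0\in\partial D_s$, then \eqref{kol} is not well posed on $D_s$.
\end{enumerate}
The choice $\alpha=2$ is always allowed, and then $Q^+=Q^-=\re q$.
\end{theorem}

Formula \eqref{formula} asks for less than well-posedness on a fixed domain. This is why (E) needs no sign condition away from $S$. In dimension one, what remains of (E) is exactly the right condition.

Let $S=[x_-,x_+]\ni0$ with $x_-<x_+$. For $R(S)\le R<\infty$, let $\Oc_R$ be the space of functions holomorphic near the closed disc $\overline{P_R}$, so that $\Oc_{R(S)}=\Oc(S)$. Fix $a\in\Oc_R$ with $a\ge0$ on $S$ and $a(x_\pm)=0$. A drift $b\in\Oc_R$ is \emph{admissible} if it is real on $S$ and $b(x_-)\ge0\ge b(x_+)$. For such $b$ the equation $dX=b(X)dt+\sqrt{a(X)}dW$ has a unique $S$-valued solution, whose semigroup we denote by $P^b_t$. The proof of the next theorem is in Appendix~\ref{pf:1d}.

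\begin{theorem}\label{thm:1d}
The following are equivalent.
\begin{enumerate}[(i)]
\item The function $a$ has exactly two zeros in $\overline{P_R}$, counted with multiplicity.
\item Conditions (H1)--(H3) and formula \eqref{formula} hold, with $h_{\bc(t)}\in\Oc_R$, for all $T>0$, all $h_\bu\in\Oc_R$, and every $S$-valued jump-diffusion with diffusion coefficient $a$, drift in $\Oc_R$, and resampling jumps (possibly none) on a disc of radius larger than $R$.
\item There is $t>0$ such that $P^b_th\in\Oc_R$ for every admissible $b$ and every entire $h$.
\end{enumerate}
\end{theorem}

\begin{remark}
It is essential that (iii) ranges over all drifts. Let $Y$ have generator $(1-y^2)f''-yf'$ on $[-1,1]$, and put $X=\log(2+Y)$. The diffusion coefficient of $X$ is entire and vanishes at $2\pi i$. Nevertheless $\E[h(X_t)]=\sum_ne^{-n^2t}h_nT_n(e^{x_0}-2)$, with bounded $h_n$, is entire in $x_0$ for all continuous $h$ and $t>0$.
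\end{remark}

\subsection{Applications}

\subsubsection{Multi-type $\Lambda$-Wright--Fisher processes}

Let $S=\{x\in\R_+^d:\sum_ix_i\le1\}$, with vertices $e_0=0,e_1,\dots,e_d$. Put $\pi_i(x)=x_i$ for $i\ge1$ and $\pi_0(x)=1-\sum_ix_i$. For $\varsigma\ge0$ and a finite measure $\Lambda$ on $(0,1]$ consider
\[
\A f=b^\top\nabla f+\frac\varsigma2\Tr\big((\operatorname{diag}x-xx^\top)\nabla^2f\big)+\int_0^1\sum_{i=0}^d\pi_i(x)\big(f(x+y(e_i-x))-f(x)\big)\frac{\Lambda(dy)}{y^2}.
\]
Since $\sum_i\pi_i(x)(e_i-x)=0$, this has the form \eqref{gen} with resampling jumps.

\begin{corollary}\label{cor:WF}
Let $b\in\Oc(S)^d$. Suppose that $\varsigma>0$, or that $\int\min\{\ell^2y^2,1\}y^{-2}\Lambda(dy)$ is comparable to $\ell^\alpha$ as $\ell\to\infty$, for some $\alpha\in(1,2)$. Then (H1)--(H3) and \eqref{formula} hold for all $h_\bu\in\Oc(S)$. If $b$ and $h_\bu$ are entire, so is $h_{\bc(t)}$.
\end{corollary}

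\begin{proof}
Put $N(z)=(\sum_i|z_i|^{2k})^{1/2k}$, $D=\{N<R_2\}$ and $\rho=N^{2k}-R_1^{2k}$, where $1<R_1<R_2$. Choose $R_2$ so that $b$ and $h_\bu$ are holomorphic on $P_{R_2}\supseteq D$, with $R_2=\infty$ in the entire case. For large $k$, $D$ contains some $P_{1+\eps}$.

The normal $\nu$ is a positive multiple of $w$, where $w_i=|z_i|^{2k-2}\bar z_i/N^{2k-1}$. We have $|w_i|\le1$, $z_iw_i\ge0$ and $w^\top z=N$. Hence $\sum_i|z_i||w_i|^l\le N$ for all $l\ge1$. In particular,
\[
\re w^\top(\operatorname{diag}z-zz^\top)w\le N-N^2<0\quad\text{on }\{\rho\ge0\},
\]
which gives (E) if $\varsigma>0$. If $\varsigma=0$, then with $t=\ell y$,
\[
Q(z,\ell w)=\ell\,b^\top w+\int_0^1\Big(e^{-tN}\Big(1+\sum_{i=1}^dz_i(e^{tw_i}-1)\Big)-1\Big)\frac{\Lambda(dy)}{y^2}.
\]
The real part of the integrand is at most $\phi(t)=e^{-tN}(1+N(e^t-1))-1$. Since $\phi(0)=0$ and $\phi'(t)=-N(N-1)e^{-tN}(e^t-1)$, we have $\phi(t)\le-c\min\{t^2,1\}$. As $\alpha>1$, this proves \eqref{Palpha}.
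\end{proof}

\begin{remark}
The corollary covers $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ for $\alpha\in(1,2)$. For well-posedness with every drift, the threshold $\alpha=1$ is sharp. Indeed, take $d=1$, $\varsigma=0$, $\alpha\le1$ and $b(x)=\kappa x(1-x)$, and fix $R>1$. For $z$ near $-R$ and $w$ near $-1$, the jump part of $Q(z,\ell w)$ is $O(\ell)$, while $bw$ is close to $\kappa R(1+R)$. So Theorem~\ref{thm:sign}(ii), applied with exponent $1$, shows that \eqref{kol} is ill posed on $P_R$ for large $\kappa$.
\end{remark}

\subsubsection{A non-polynomial martingale}

Section~3.5.4 of \cite{CPS} considers $S=[0,1]$ with
\[
b=0,\qquad a(x)=x(1-x)(1-x/2),\qquad j(x)=-x,\qquad\lambda(x)=a(x)/x^2 .
\]
It proves \eqref{formula} for power series $\sum_kh_kx^k$ with $h_k\ge0$ and $\sum_k2^kh_k<\infty$. Take $D=P_{R_2}$ and $\rho=|z|^2-R_1^2$, with $1<R_1<R_2\le2$. Conditions (C1)--(C3) are immediate. For $1<|z|<2$,
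\[
\re q=2|z|^4\re\Big(\frac1z-\frac32+\frac z2\Big)\le2|z|^4\Big(\frac1{|z|}-\frac32+\frac{|z|}2\Big)<0 .
\]
Hence \eqref{formula} holds for every $h_\bu\in\Oc(S)$.

\subsubsection{Jump-diffusions on $\R^d$}

By a \emph{tube} we mean a set $\{|\im z|<s\}$ with $s<\infty$.

\begin{corollary}\label{cor:tube}
Let $S=E=\R^d$, $j(z,y)=y$ and $a=e^ga_0$, with $a_0$ constant and positive definite. Let $b$, $g$ and $\lambda(\cdot,y)$ be entire, real on $\R^d$, and bounded on every tube, uniformly in $y$. Suppose that
\[
\int\big(|y|^21_{\{|y|\le1\}}+(|y|+e^{\tau|y|})1_{\{|y|>1\}}\big)F(dy)<\infty .
\]
Then (H1)--(H3) and \eqref{formula} hold, with entire $h_{\bc(t)}$, for every entire $h_\bu$ such that $h_\bu(z)e^{-\tau|z|}$ is bounded on every tube.
\end{corollary}

\begin{proof}
Take $D=\C^d$ and $\rho=|\im z|^2-\eps^2$. Then $\nu=-2i\im z$ and $q=-2e^g(\im z)^\top a_0\im z$. By Cauchy's estimates, $|\im g|\le1$ on a thin tube. So (E) holds for small $\eps$.
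\end{proof}

For $d=1$, constant coefficients and $a>0$, this contains \cite[Theorem~3.29]{CPS}. With $\tau=0$ no exponential moment is needed. If there are no jumps, the growth condition on the drift can be removed. The proof of the next result is in Appendix~\ref{pf:drift}.

\begin{proposition}\label{prop:drift}
Let $X$ be a non-explosive solution of $dX=b(X)dt+\sigma dW$ in $\R^d$, with $b$ entire and $\sigma$ constant and invertible. For every entire $h_\bu$ that is bounded on $\R^d$, equation \eqref{kol} has a solution in $C^1([0,T];H(\C^d))$ for which (H1) and \eqref{formula} hold.
\end{proposition}

\section{Affine-holomorphic jump-diffusions}\label{sec:aff}

The Riccati ODE of \cite[Section~4]{CPS} is the coefficient form of
\begin{equation}\label{ric}
v(t)=h+\int_0^te^{-v(t')}\A e^{v(t')}dt' .
\end{equation}
Solving it by taking the logarithm of a solution of \eqref{kol} is an idea of \cite{CST}, and the obstruction caused by complex zeros is analysed for Brownian motion in \cite{AAS}. Theorem~\ref{thm:main} supplies the convergence that this approach needs.

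\begin{corollary}
Consider the setting of Theorem~\ref{thm:main}(iii) with a bounded convex gauge. Let $0<s<s^*$, let $h\in H(D)$, and let $u$ solve \eqref{kol} with initial value $e^h$. Then \eqref{ric} has a solution in $C([0,T];H(D_s))$ if and only if $u$ has no zero in $[0,T]\times D_s$. In that case the solution is unique and
\[
\E[\exp(h(X_T))]=\exp(v(T,x_0)).
\]
A solution exists for each $h$ if $T$ is small, and for each $T$ if $h$ is close to $0$ in $H(D)$.
\end{corollary}

\begin{proof}
If $v$ solves \eqref{ric}, then $e^v$ solves \eqref{kol} on $D_s$, so $e^v=u$ by uniqueness. Conversely, if $u$ has no zero in the convex set $[0,T]\times D_s$, its continuous logarithm starting from $h$ solves \eqref{ric}. For the last assertion, note that $\overline{D_s}$ is compact and that $u$ is continuous in $t$. By the closed graph theorem $u$ also depends continuously on $e^h$, and $u\equiv1$ when $h=0$.
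\end{proof}

\appendix

\section{Weighted estimates for holomorphic functions}

Throughout this appendix (C1)--(C3) hold, and $\A_0:=\frac12\Tr(a\nabla^2)$.

\subsection{Local estimates}

Let $U\subseteq D_s$ be open, where $s<s^*$. A pair $\psi\in C^2(U;\R)$, $m\in C^1(U;[1,\infty))$ is called \emph{regular} if
\[
|\nabla\psi|\le Cm,\qquad|\nabla^2\psi|\le Cm^2,\qquad|\nabla(1/m)|\le C,\qquad1/m\le C\dist(\cdot,\partial U).
\]
There is then $c_0\in(0,1]$ with the following property. For all $n\ge1$, the ball $B_z$ with centre $z$ and radius $r(z):=c_0/(\sqrt n\,m(z))$ is relatively compact in $U$, and $m(z)/2\le m\le2m(z)$ on $B_z$. We put $p:=2n\,\partial\psi$.

\begin{lemma}\label{lem:loc}
Let $(\psi,m)$ be regular, let $\Phi$ be real and uniformly Lipschitz on the balls $B_z$, and let $f\in H(U)$. Put $W=|f|e^{-n\psi-\Phi}$, and let $W^\sharp(z)$ be the quadratic mean of $W$ over $B_z$. The following hold with constants independent of $n$ and $f$.
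\begin{enumerate}[(i)]
\item We have $\int_U(W^\sharp)^2\le C\int_UW^2$ and
\begin{align}
|\nabla^kf|&\le C(nm)^ke^{n\psi+\Phi}\,W^\sharp,\qquad k=0,1,2,\label{loc1}\\
|\A_0f-\tfrac12(p^\top ap)f|&\le Cn^{3/2}m^2e^{n\psi+\Phi}\,W^\sharp.\label{loc2}
\end{align}
\item Let $\Phi=0$. Suppose that $W$ attains a positive maximum over $U$ at $z$, and that all segments $[z,z+j(z,y)]$ lie in $U\cap\{\psi\le\psi(z)\}$. Then
\[
\Big|\frac{\A f(z)}{f(z)}-Q(z,p(z))\Big|\le C\,\Theta\big(z,\sqrt n\,m(z)\big),
\]
where $C$ depends only on $(\psi,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z$, write $p=p(z)$ and $r=r(z)$, and put $f_z(\zeta)=f(\zeta)e^{-p^\top(\zeta-z)}$. By Taylor's formula, $|n\psi(\zeta)-n\psi(z)-\re p^\top(\zeta-z)|\le Cnm(z)^2r^2\le C$ on $B_z$. Hence $|f_z|\le Ce^{n\psi(z)+\Phi(z)}W$ on $B_z$, and Cauchy's estimates give
\[
|\nabla^kf_z(z)|\le Cr^{-k}e^{n\psi(z)+\Phi(z)}W^\sharp(z).
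\]
At $z$ we have $\nabla f=pf+\nabla f_z$ and $\nabla^2f=pp^\top f+p\nabla f_z^\top+\nabla f_z\,p^\top+\nabla^2f_z$. Since $|p|\le Cnm$ and $r^{-1}\le C\sqrt n\,m$, this proves \eqref{loc1} and \eqref{loc2}. The integral bound follows from Fubini's theorem, because $r$ varies by at most a factor $2$ on $B_z$.

In (ii), maximality gives $\nabla f(z)=pf(z)$, that is, $\nabla f_z(z)=0$. Therefore
\[
\A f(z)-Q(z,p)f(z)=\tfrac12\Tr(a\nabla^2f_z(z))+\int_E\lambda\,\big(f(z+j)-e^{p^\top j}f(z)\big)dF .
\]
On $B_z$ we have $|f_z|\le C|f(z)|$. Thus $|\nabla^2f_z(z)|\le Cr^{-2}|f(z)|$, and by the Schwarz lemma $|f_z(z+j)-f(z)|\le C|j|^2r^{-2}|f(z)|$ for $|j|<r$. The assumption on the segments gives $\re p^\top j\le0$ and $|f(z+j)|\le|f(z)|$. So the bracket in the integrand is bounded by $C\min\{|j|^2r^{-2},1\}|f(z)|$.
\end{proof}

We use part (ii) together with the following standard fact. Let $U$ be bounded, let $\psi\to\infty$ at $\partial U$, and let $u\in C^1([0,T];C(\overline U))$. Then $M(t)=\max_U|u(t)|e^{-n\psi}$ is Lipschitz. For almost every $t$ with $M(t)>0$, and every maximizer $z$,
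\begin{equation}\label{env}
M'(t)=M(t)\,\re\frac{\partial_tu(t,z)}{u(t,z)} .
\end{equation}

Our main weight is the following. For $0<s_0<s<s^*$ and $\kappa>0$, put
\begin{equation}\label{chi}
\chi(t):=\kappa\,\frac{(t-s_0)_+^3}{s-t}\quad(t<s),\qquad\psi:=\chi(\rho),\qquad m:=1+\chi'(\rho).
\end{equation}
The function $\chi$ is $C^2$, convex and nondecreasing. It satisfies $\chi''\le C(1+\chi')^2$ and $1/(1+\chi'(t))\le C(s-t)$. As $s-\rho\le C\dist(\cdot,\partial D_s)$, the pair $(\psi,m)$ is regular on $D_s$. By (C3), the values of $\psi$ and $m$ on a segment $[z,z+j(z,y)]$ do not exceed their values at $z$.

\subsection{The resolvent}

\begin{proposition}\label{prop:res}
Assume (E) and let $0<s_0<s_1<s<s^*$. There are $\vartheta\in(\pi/2,\pi)$ and $\kappa,\omega,C>0$ with the following property. For $h\in H(D_s)$ with $|h|_s<\infty$, there is a holomorphic map $\mu\mapsto G_\mu h\in\V_s$ on $\Sigma:=\{|\mu|\ge\omega,\ |\arg\mu|\le\vartheta\}$, linear in $h$, such that $(\mu-\A)G_\mu h=h$ and
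\begin{equation}\label{resbd}
|G_\mu h(z)|\le\frac{C|h|_s}{|\mu|}\exp\big(|\mu|^{1/2}\chi(\rho(z))+\tau|z|\big),\qquad z\in D_s .
\end{equation}
Every solution $f\in H(D_s)$ of $(\mu-\A)f=h$ with $|f|_s<\infty$ equals $G_\mu h$. The same $\vartheta$ works for all $s_0$ and $s$, and for all smaller values of $s_1$.
\end{proposition}

\begin{proof}
We use the weight \eqref{chi}, with a real parameter $n\ge1$, and consider $\mu$ in
\[
\Sigma_n:=\{n^2\le|\mu|\le4n^2,\ |\arg\mu|\le\vartheta\}.
\]

\emph{Step 1: the symbol.} Put $\sigma:=\mu-\frac12p^\top ap=\mu-n^2\chi'(\rho)^2q$. On $\{0\le\rho\le s_1\}$ the function $q$ is bounded and $\re q\le-c$, so $|\arg(-q)|\le\beta$ for some $\beta<\pi/2$. Choose $\vartheta\in(\pi/2,\pi-\beta)$. Choose $\kappa$ so large that $\chi'(s_1)^2|q|\ge8$ on $\{s_1\le\rho<s\}$. Then
\begin{equation}\label{ell}
cn^2m^2\le|\sigma|\le Cn^2m^2\qquad\text{on }D_s .
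\end{equation}
Indeed, $\sigma=\mu$ on $\{\rho\le s_0\}$. On $\{s_0\le\rho\le s_1\}$ the angle between $\mu$ and $-q$ is at most $\vartheta+\beta<\pi$. On $\{\rho\ge s_1\}$ the second term of $\sigma$ is at least twice as large as the first.

\emph{Step 2: solving $(\mu-\A_0)f=g$ in $L^2$.} For a constant $M\ge1$ put
\[
\Phi=M|\im z|^2+(\tau+1)\sqrt{1+|z|^2},\qquad\varphi=2(n\psi+\Phi).
\]
For $k=0,2$, let $\Hc_k$ be the space of $f\in H(D_s)$ with $\|f\|_{\Hc_k}^2=\int_{D_s}|f|^2m^{-2k}e^{-\varphi}<\infty$. We use the same norms for non-holomorphic functions. By \eqref{loc1}, $\mu-\A_0$ is bounded from $\Hc_0$ to $\Hc_2$.

The complex Hessian of $\varphi$ dominates the form $\zeta\mapsto2n\chi''|\partial\rho^\top\zeta|^2+M|\zeta|^2$. Since $\bar\partial q$ is bounded, \eqref{ell} gives
\[
\frac{\bar\partial\sigma}{\sigma}=-\frac{n^2}{\sigma}\big(2\chi'\chi''q\,\bar\partial\rho+\chi'^2\bar\partial q\big)=O(\chi''/m)\,\bar\partial\rho+O(1).
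\]
In the norm dual to the complex Hessian, we therefore have
\[
|\bar\partial\sigma/\sigma|_\varphi^2\le C\Big(\frac{\chi''}{nm^2}+\frac1M\Big)\le C\Big(\frac1n+\frac1M\Big),
\]
with $C$ independent of $n$ and $M$.

Let $g\in\Hc_2$. By Theorem~\ref{thm:hor} there is $v$ with $\bar\partial v=\bar\partial(g/\sigma)=-(g/\sigma)\,\bar\partial\sigma/\sigma$ and
\[
\|v\|_{\Hc_0}\le C(n^{-1}+M^{-1})^{1/2}n^{-2}\|g\|_{\Hc_2}.
\]
Then $f:=g/\sigma-v$ is holomorphic, and $\|f\|_{\Hc_0}\le Cn^{-2}\|g\|_{\Hc_2}$. Write
\[
(\mu-\A_0)f-g=\big((\mu-\A_0)f-\sigma f\big)-\sigma v .
\]
Lemma~\ref{lem:loc}(i) and \eqref{ell} give
\[
\|(\mu-\A_0)f-g\|_{\Hc_2}\le\big(C_Mn^{-1/2}+C(n^{-1}+M^{-1})^{1/2}\big)\|g\|_{\Hc_2}.
\]
Fix $M$ large and then take $n$ large, so that the factor is at most $1/2$. Iterating on the error shows that $\mu-\A_0:\Hc_0\to\Hc_2$ is onto.

\emph{Step 3: supremum norms.} For $k=0,2$, let $\Xc_k$ be the Banach space of $f\in H(D_s)$ with
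\[
\|f\|_{\Xc_k}:=\sup_{D_s}|f|m^{-k}e^{-n\psi-\tau|z|}<\infty .
\]
Then $\Xc_k\subseteq\Hc_k\cap\V_s$, and $\mu-\A_0:\Xc_0\to\Xc_2$ is bounded by \eqref{loc1}.

Let $g\in\Xc_2$, and let $f\in\Hc_0$ solve $(\mu-\A_0)f=g$. Put $W=|f|e^{-n\psi-\tau|z|}$. Inequality \eqref{loc1}, with $k=0$ and the function $\Phi$ of Step~2, gives the rough bound $W\le C'm^de^{|z|}$, where $C'$ depends on $f$ and $n$. On the other hand, \eqref{loc2} with $\Phi=\tau|z|$, together with \eqref{ell}, gives
\[
W(z)\le Cn^{-2}\|g\|_{\Xc_2}+Cn^{-1/2}\sup_{B_z}W .
\]
Iterate this inequality $l$ times. In each step $m$ at most doubles and $|z|$ grows by at most $1$. So the remainder is at most $(Cn^{-1/2}2^de)^l\,C'm(z)^de^{|z|}$, which tends to $0$ as $l\to\infty$ when $n$ is large. Hence $\|f\|_{\Xc_0}\le Cn^{-2}\|g\|_{\Xc_2}$. Thus $\mu-\A_0:\Xc_0\to\Xc_2$ is bijective, and its inverse has norm at most $Cn^{-2}$.

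\emph{Step 4: drift and jumps.} Let $\|f\|_{\Xc_0}\le1$. By \eqref{loc1}, $|\nabla^kf|\le C(nm)^ke^{n\psi+\tau|z|}$ for $k\le2$. Recall that $\psi$ and $m$ are no larger on a jump segment than at its starting point. Use Taylor's formula for jumps with $|j|\le\eps$, and estimate the three terms separately for the other jumps. By (C2),
\[
|(\A-\A_0)f|\le\big(C\eta(\eps)n^2m^2+C_\eps nm\big)e^{n\psi+\tau|z|}.
\]
By Lemma~\ref{lem:basic}, $(\A-\A_0)f$ is holomorphic. So $\A-\A_0:\Xc_0\to\Xc_2$ has norm $o(n^2)$. By a Neumann series, there is $n_0$ such that $\mu-\A:\Xc_0\to\Xc_2$ is bijective for all $n\ge n_0$ and $\mu\in\Sigma_n$. Its inverse has norm at most $Cn^{-2}$ and is holomorphic in $\mu$.

\emph{Step 5: conclusion.} The spaces $\Xc_k$ increase with $n$, and $\|f\|_{\Xc_k}\le|f|_s$. By injectivity, $G_\mu h:=(\mu-\A)^{-1}h$ does not depend on the choice of $n\ge n_0$ with $\mu\in\Sigma_n$, and the uniqueness claim holds. Put $\omega=4n_0^2$. Taking $n=|\mu|^{1/2}$ gives \eqref{resbd}.
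\end{proof}

\section{Proofs of Section~\ref{sec:holo}}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{pf:lem}

Let $f\in\V_s$ and $0<s'<s''<s$. Cauchy's estimates bound $f$, $\nabla f$ and $\nabla^2f$ by $C|f|_{s''}e^{\tau|z|}$ on $D_{s'}$. By (C3), the jump segments starting in $D_{s'}$ stay there. The integrand in \eqref{gen} equals
\[
I(z,y)=\int_0^1(1-\theta)\Tr\big(\lambda jj^\top\nabla^2f(z+\theta j)\big)d\theta ,
\]
so it is holomorphic in $z$. By (C2), $\int|I(z,y)|F(dy)\le C|f|_{s''}e^{\tau|z|}$ on $D_{s'}$. For concentric balls $B'\Subset B\subseteq D_{s'}$, the mean value inequality gives $\sup_{B'}|I(\cdot,y)|\le C\int_B|I(z,y)|dz$, and the right-hand side is $F$-integrable. Hence $\int I\,dF$ is holomorphic, and $|\A f|_{s'}\le C|f|_{s''}$.

Now let $g(x)=\exp(\tau\sqrt{1+|x|^2})$. By It\^o's formula and (C2), $g(X)-g(x_0)$ is the sum of three terms:
\begin{itemize}
\item a drift of variation at most $C\int g(X)dt$;
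\item a local martingale $M$ with $d\langle M\rangle\le Cg(X)^2dt$;
\item the increments of $g(X)$ at jumps of size larger than $1$, whose variation has compensator at most $C\int g(X)dt$.
\end{itemize}
Stop when $|X|$ first exceeds $k$, and let $g^*$ be the running supremum of the stopped process $g(X)$. It is integrable, and
\[
\E\sup_{t'\le t}|M_{t'}|\le C\,\E\langle M\rangle_t^{1/2}\le\tfrac12\E g^*_t+C\int_0^t\E g^*_{t'}dt' .
\]
Gronwall's lemma bounds $\E g_T^*$ uniformly in $k$. Finally, $N^f$ is a local martingale by It\^o's formula, and it is dominated by $C\sup_{t\le T}g(X_t)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

\emph{Parts (i) and (iii) under (E).} Let $0<s_0<s_1<s<s^*$. For $t>0$, let $\Gamma_t$ be the upward oriented boundary of $\{|\mu|\ge\omega+1/t,\ |\arg\mu|\le\vartheta\}$, and put
\begin{equation}\label{contour}
U(t)h:=\frac1{2\pi i}\int_{\Gamma_t}e^{\mu t}G_\mu h\,d\mu .
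\end{equation}
On the two rays $|e^{\mu t}|=e^{-|\cos\vartheta||\mu|t}$, which dominates the growth in \eqref{resbd}. So the integral converges in $\V_s$, is unchanged if $\Gamma_t$ is replaced by another $\Gamma_{t'}$, and is smooth in $t>0$.

By the uniqueness in Proposition~\ref{prop:res}, resolvents built from different pairs $(s_0,s)$ agree, for large $|\mu|$, on every smaller sublevel set. By Cauchy's theorem, \eqref{contour} therefore defines a single function $U(t)h\in\V$.

The same uniqueness gives $G_\mu\A h=\mu G_\mu h-h=\A G_\mu h$. Since $\int_{\Gamma_t}e^{\mu t}d\mu=0$ and $\int_{\Gamma_t}e^{\mu t}\mu^{-1}d\mu=2\pi i$, we obtain
\[
\partial_tU(t)h=\A U(t)h=U(t)\A h,\qquad U(t)h-h=\frac1{2\pi i}\int_{\Gamma_t}e^{\mu t}\mu^{-1}G_\mu\A h\,d\mu .
\]
On $D_{s_0}$ we have $\chi(\rho)=0$. So \eqref{resbd} gives $|U(t)h-h|_{s_0}\le Ct\,|\A h|_s$ for $t\le1$, and the same applies to $\A h$ in place of $h$. As $s_0<s_1$ is arbitrary, $u(t)=U(t)h$ belongs to $C^1([0,T];\V_{s_1})$ and solves \eqref{kol}. This also proves (iii).

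Let $v$ be the difference of two solutions in $C([0,T];\V_{s_1})$. Apply Proposition~\ref{prop:res} with levels $0<s_0<s_1'<s<s_1$. For large real $\mu$, the function $f_\mu=\int_0^Te^{-\mu t}v(t)dt$ satisfies $(\mu-\A)f_\mu=-e^{-\mu T}v(T)$. Hence $e^{\mu T}f_\mu=-G_\mu v(T)$, which stays bounded at each point of $D_{s_0}$ as $\mu\to\infty$. Lemma~\ref{lem:pazy} gives $v=0$ on $D_{s_0}$, for every $s_0<s_1$.

\medskip
\emph{Parts (i) and (iii) under (P).} For $\eps\in[0,1]$, let $\A^\eps$ be obtained by replacing $a$ with $a-\eps zz^\top$. Circularity shows that $\nu^\top z$ is real, and convexity shows that $\nu^\top z\ge|\rho(0)|$ on $\{\rho\ge0\}$. By \eqref{Qq} and (P), $\re q\le0$ on this set. So for $\eps>0$ the operator $\A^\eps$ satisfies (E) with every $s_1$. By the first part, \eqref{kol} for $\A^\eps$ has a solution $u^\eps\in C^1([0,T];H(D))$.

Fix $0<s_0<s<s^*$ and use \eqref{chi} with $\kappa=1$, so that $p=\ell\nu$ with $\ell=n\chi'(\rho)$. Let $f$ be holomorphic near $\overline{D_s}$, and let $z$ be a point where $|f|e^{-n\psi}$ attains a positive maximum. If $\chi'(\rho(z))\ge1$, then $\sqrt n\,m\le2\ell/\sqrt n$, and Lemma~\ref{lem:loc}(ii) gives
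\[
\re\frac{\A^\eps f(z)}{f(z)}\le\re Q(z,\ell\nu)+C\,\Theta(z,2\ell/\sqrt n)+\eps\,(-c+C/n)\,\ell^2 .
\]
By (P) we can fix $n$ such that the right-hand side is bounded above, uniformly in $z$ and $\eps$. If $\chi'(\rho(z))<1$, then $p(z)$ and $m(z)$ are bounded, and the same lemma gives a uniform bound directly. By \eqref{env}, there is $\omega$ independent of $\eps\in[0,1]$ such that every solution $v$ of $\partial_tv=\A^\eps v$ on a set $D_{s'}$ with $s'>s$ satisfies
\[
\max_{D_s}|v(t)|e^{-n\psi}\le e^{\omega t}\max_{D_s}|v(0)|e^{-n\psi}.
\]
For $\eps=0$ this proves uniqueness. It also shows that $u^\eps$, and hence $\partial_tu^\eps$, is bounded in $C([0,T];H(D))$. By the theorems of Montel and Arzel\`a--Ascoli, a subsequence converges as $\eps\to0$. The limit solves \eqref{kol}, and so it belongs to $C^1([0,T];H(D))$.

\medskip
\emph{Part (ii).} The set $D_{s_1/2}$ is a neighbourhood of $S\cup\{0\}$. Differentiating \eqref{kol} at $0$, and evaluating it on $S$, gives (H1). Lemma~\ref{lem:basic} gives (H2). On $[0,T]\times S$, the functions $u$ and $\A u$ are bounded by $Ce^{\tau|x|}$, which gives (H3). By It\^o's formula, $u(T-t,X_t)$ is a local martingale. It is dominated by $C\sup_{t\le T}e^{\tau|X_t|}$, so it is a martingale, and $\E[h(X_T)]=u(T,x_0)$.\qed

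\subsection{Proof of Theorem~\ref{thm:sign}}\label{pf:sign}

By convexity and \eqref{inward}, $\re\nu(z)^\top j\le-c|j|$ near $\partial D_s$. Hence $\re w^\top j\le0$ for $(z,w)$ near $(z_0,\nu(z_0))$. For $\alpha=2$, the estimate preceding \eqref{Qq} now shows that $Q^\pm=\re q$.

(i) Let $s'<s$ be close to $s$. By compactness of $\partial D_s$, the gauge $(D_s,\rho-s')$ satisfies (E) with every $s_1$ if $\alpha=2$, and it satisfies \eqref{Palpha} for any $\alpha$. Apply Theorem~\ref{thm:main}(i) and (iii).

(ii) Suppose that \eqref{kol} is well posed, and put $\varrho=\rho-s$. Let $u_n$ be the solution with initial value $h_n(z)=\exp(n\nu(z_0)^\top(z-z_0))$. By convexity, $|h_n|\le e^{n\varrho}$. The solution map is continuous by the closed graph theorem. So for every $\eps>0$ there are $C_\eps,c_\eps>0$ with
\begin{equation}\label{apriori}
|u_n|\le C_\eps e^{-c_\eps n}\qquad\text{on }[0,T]\times\{\varrho\le-\eps\}.
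\end{equation}

We now choose the constants. With $c$ from \eqref{inward}, take $\beta\in(0,1]$ such that $2\beta\operatorname{diam}D_s\le c$. Take $c_1,r_0>0$ such that \eqref{inward} holds on $B:=D_s\cap\{|z-z_0|<r_0\}$, and
\[
\re Q(z,\ell w)\ge c_1\ell^\alpha\qquad\text{for }z\in B,\ |w-\nu(z)|\le2r_0\text{ and all large }\ell .
\]
Decrease $r_0$ so that $\eps_0:=\beta r_0^2/2$ satisfies $3\eps_0<c_1T$. Take $\delta>0$ with $\delta(\eps_0+\sup_{D_s}|\varrho|)\le c_{\eps_0}$. For small $\eps,\gamma>0$, define on $U=\{\varrho<-\eps\}$ the regular pair
\[
\psi=\delta\big(\varrho+\beta|z-z_0|^2\big)+\frac{\gamma}{-\eps-\varrho},\qquad m=1+(\eps+\varrho)^{-2}.
\]
Put $W_n(t)=|u_n(t)|e^{-n\psi}$ and $M_n(t)=\max_UW_n(t)$. Choosing first a point of $D_s$ close to $z_0$, and then $\eps$ and $\gamma$ small, we ensure that
\[
M_n(0)\ge e^{-n\delta\eps_0/2}\qquad\text{for all }n .
\]

Where $\varrho\le-\eps_0$, \eqref{apriori} and the choice of $\delta$ give $W_n\le Ce^{-n\delta\eps_0}$. Where $\varrho>-\eps_0$, we have $|u_n|\le C_\eps$ and $\psi\ge\delta(\beta|z-z_0|^2-\eps_0)$. Therefore
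\begin{equation}\label{upper}
W_n\le Ce^{-n\delta\eps_0}\ \text{ on }U\setminus B,\qquad W_n\le Ce^{n\delta\eps_0}\ \text{ on }U .
\end{equation}
So for large $n$, as long as $M_n(t)\ge M_n(0)/2$, every maximizer $z$ lies in $B$.

By \eqref{inward}, convexity and the choice of $\beta$, the jump segments from such a point lie in $U\cap\{\psi\le\psi(z)\}$. Moreover $p=nkw$, where $k=\delta+\gamma(\eps+\varrho)^{-2}$ and $|w-\nu(z)|\le2r_0$. Since $m\le Ck$ and $\alpha\ge1$, Lemma~\ref{lem:loc}(ii) gives, for large $n$,
\[
\re\frac{\A u_n}{u_n}\ge c_1(nk)^\alpha-C(\sqrt n\,k)^\alpha\ge\tfrac12c_1\delta n .
\]
By \eqref{env}, $M_n(T)\ge\exp(n\delta(c_1T-\eps_0)/2)$. As $c_1T>3\eps_0$, this contradicts \eqref{upper} for large $n$.\qed

\subsection{Proof of Theorem~\ref{thm:1d}}\label{pf:1d}

\emph{Thin ellipses.} Let $e(z)=|z-x_-|+|z-x_+|-(x_+-x_-)$. This function is convex, vanishes exactly on $S$, and is smooth off $S$. Write $z-x_\pm=|z-x_\pm|e^{i\theta_\pm}$. Off $S$ we have $2\partial e=e^{-i\theta_-}+e^{-i\theta_+}$, and hence
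\[
(z-x_-)(x_+-z)(2\partial e)^2=-4|z-x_-||z-x_+|\cos^2\frac{\theta_+-\theta_-}2<0 .
\]
Suppose that the only zeros of $a$ on $S$ are simple zeros at $x_\pm$. Then $a=(z-x_-)(x_+-z)a_1$ with $\re a_1>0$ near $S$. So for small $\eps$,
\begin{equation}\label{ellipse}
\re\big(a\,(\partial e)^2\big)<0\qquad\text{on }\{0<e\le3\eps\}.
\end{equation}

\emph{(i)$\Rightarrow$(ii).} Choose $R<R_1<R_2$ such that all data are holomorphic on $D=P_{R_2}$ and $a$ has no further zeros there. Put
\[
g=\frac{(|z|^2-R_1^2)_+^3}{R_2^2-|z|^2},\qquad\rho=(e+g-\eps)_+^3-\eps^3 .
\]
This is a bounded convex gauge. A convex function has no critical points except its minima, so $\nu\ne0$ on $\{\rho\ge0\}$. Hence $q=\frac12a\nu^2\ne0$ there. For small $\eps$, $g$ vanishes on $\{\rho\le7\eps^3\}$, and \eqref{ellipse} gives (E) with $s_1=7\eps^3$. Apply Example~\ref{ex:res} and Theorem~\ref{thm:main}.

\emph{(ii)$\Rightarrow$(iii)} is clear, since $\bc$ does not depend on $x_0$.

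\emph{(iii)$\Rightarrow$(i).} Fix an admissible $b$. For $k\in\mathbb N$, consider the set of entire $h$ such that $P_t^bh$ extends to $P_{R+1/k}$ with modulus at most $k$. These sets are convex and symmetric, closed by Montel's theorem, and cover $H(\C)$. By Baire's theorem one of them is a neighbourhood of $0$. So there are $R'>R$ and $R_0,C$ such that $a,b\in H(P_{R'})$ and
\begin{equation}\label{baire}
\sup_{P_{R'}}|P^b_th|\le C\sup_{P_{R_0}}|h|\qquad\text{for all entire }h .
\end{equation}
Suppose that (i) fails. A zero of $a$ in the interior of $S$ is necessarily multiple, so one of the following three cases occurs.

\emph{Case 1: $a\equiv0$.} Let $x_1$ be the midpoint of $S$ and $l$ its half-length. Put $y=x-x_1$ and $b=\kappa y(1-y^2/l^2)$. The flow of $b$ is
\[
x_1+ye^{\kappa t}\big(1+(e^{2\kappa t}-1)y^2/l^2\big)^{-1/2}.
\]
For large $\kappa$ it has a singularity in $P_R$, which contradicts (iii) for $h(x)=x$.

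\emph{Case 2: $a\not\equiv0$ has a multiple zero $x_1\in S$.} Take $b=0$ and $h_k=(\cdot-x_1)^{2k}$. Since $a\le C(x-x_1)^2$ on $S$, Gronwall's lemma gives $0\le P^0_th_k\le C_kh_k$ on $S$. So the extension of $P_t^0h_k$ vanishes to order $2k$ at $x_1$. By \eqref{baire} and the Schwarz lemma, for $x\in S$ near $x_1$,
\[
P^0_th_k(x)\le C\,(A|x-x_1|)^{2k},\qquad A=\frac{R_0+|x_1|}{R'-R}.
\]
Letting $k\to\infty$ gives $|X_t-x_1|\le A|x-x_1|$ almost surely when $X_0=x$. However, $a>0$ on some open interval $I\subseteq S$ with endpoint $x_1$. By the support theorem, for $x\in I$ the law of $X_t$ charges every open subinterval of $I$. For $x$ close to $x_1$ this is a contradiction.

\emph{Case 3: the zeros on $S$ are simple zeros at $x_\pm$, and $a(z_0)=0$ for some $z_0\in\overline{P_R}\setminus S$.} We first construct a drift with an eigenfunction that is singular at $z_0$. Let $\pi(z)=z-z_0$ if $z_0$ is real, and $\pi(z)=(z-z_0)(z-\bar z_0)$ otherwise. Then $a/\pi\in\Oc_R$. Fix $x_1\in(x_-,x_+)$ and put
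\[
k(z)=(z-x_1)e^{\kappa(z-x_1)}\frac{\pi(z)}{\pi(x_1)},\qquad b=-k-\frac{a\,(1-k')}{2k},
\]
where $\kappa\in\R$ is chosen so that $1/k'(z_0)$ is not an integer. Since $k'(x_1)=1$, we have $b\in\Oc_R$. Also $b(x_\pm)=-k(x_\pm)$, so $b$ is admissible. The function
\[
f(z)=(z-x_1)\exp\int_{x_1}^z\Big(\frac1{k(\zeta)}-\frac1{\zeta-x_1}\Big)d\zeta
\]
is holomorphic near $S$ and satisfies $kf'=f$. Hence $kf''=(1-k')f'$ and $\A f=-f$, so that $P_t^bf=e^{-t}f$. If $f$ extended to an element of $\Oc_R$, its order of vanishing at $z_0$ would be $1/k'(z_0)$. Thus $f\notin\Oc_R$.

Choose $\eps$ so that \eqref{ellipse} holds and $f$ is holomorphic near the closure of the ellipse $U=\{e<3\eps\}\subseteq P_{R'}$. We claim that for each compact $B\subset P_{R'}$ containing no zero of $a$,
\begin{equation}\label{smooth}
\sup_B|P_t^bh|\le C_B\sup_U|h|\qquad\text{for all entire }h .
\end{equation}

The gauge $(U,(e-\eps)_+^3-\eps^3)$ satisfies (E). So near $S$ the function $P^b_th$ is given by \eqref{contour}. By \eqref{resbd}, both $G_\mu h(x_1)$ and $(G_\mu h)'(x_1)$ are bounded by $C\sup_U|h|$.

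Let $V\subset P_{R'}$ be a simply connected open set that contains $x_1$ and no zero of $a$. Near $x_1$,
\[
G_\mu h=y_\mu+G_\mu h(x_1)\,\phi_\mu+(G_\mu h)'(x_1)\,\tilde\phi_\mu .
\]
Here $y_\mu$ solves $(\mu-\A)y=h$ with zero Cauchy data at $x_1$, and $\phi_\mu,\tilde\phi_\mu$ solve the homogeneous equation with Cauchy data $(1,0)$ and $(0,1)$. These three functions are holomorphic on $V$ and entire in $\mu$. Gronwall's lemma, applied to the vector $((1+|\mu|^{1/2})y,y')$, shows that they are $O(e^{C|\mu|^{1/2}})$ locally uniformly on $V$.

Closing the contour to the left gives $\int_{\Gamma_t}e^{\mu t}y_\mu\,d\mu=0$. The two remaining integrals in \eqref{contour} converge on $V$, and they are bounded on compact subsets by $C\sup_U|h|$. By the identity theorem they represent $P^b_th$ on $V$. Finitely many such sets $V$ cover $B$, which proves \eqref{smooth}.

By Runge's theorem there are polynomials $h_n\to f$ uniformly on $U$. Let $B$ be a circle about $0$, with radius in $(R,R')$, that avoids the zeros of $a$. By \eqref{smooth} and the maximum principle, $P_t^bh_n$ converges uniformly inside $B$. The limit equals $e^{-t}f$ on $S$. So $f\in\Oc_R$, a contradiction.\qed

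\subsection{Proof of Proposition~\ref{prop:drift}}\label{pf:drift}

After a linear change of variables and a normalization, $\sigma$ is the identity and $|h|\le1$ on $\R^d$, where $h=h_\bu$. Let $b_k$ and $h_k$ be the compositions of $b$ and $h$ with $z\mapsto(k\sin(z_i/k))_{i\le d}$. They are bounded on tubes and converge locally uniformly to $b$ and $h$. Corollary~\ref{cor:tube} and Theorem~\ref{thm:main}(iii) give corresponding solutions $u_k\in C^1([0,T];H(\C^d))$, with $|u_k|\le1$ on $\R^d$. We show that the $u_k$ are locally uniformly bounded.

Write $z=x+iy$. For $N\ge1$ put
\[
g(x)=N-\tfrac1{20}\sqrt{1+|x|^2},\qquad U=\{|y|<g(x)\},\qquad\Delta=g^2-|y|^2 .
\]
The pair $\psi=-\log\Delta$, $m=Ng/\Delta$ is regular on $U$. Let $z$ maximize $|u_k(t)|e^{-n\psi}$, with maximal value $M(t)>0$.

Suppose first that $|y|\ge g(x)/10$. Then
\[
\re p^\top p=4n^2\,\frac{g^2|\nabla g|^2-|y|^2}{\Delta^2}\le-cn^2m^2 .
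\]
The $b_k$ are uniformly bounded on $U$. So for a large $n$ independent of $k$, Lemma~\ref{lem:loc}(ii) gives $\re(\partial_tu_k/u_k)<0$ at $z$.

Suppose next that $0<|y|<g(x)/10$. Consider the half-disc
\[
\{x+\zeta y/|y|:\ |\zeta|\le g(x)/2,\ \im\zeta\ge0\}.
\]
On it $\Delta\ge g(x)^2/2$, and hence $|u_k|\le2^n|u_k(t,z)|$. On its diameter $|u_k|\le1$, and the harmonic measure of the diameter seen from $z$ exceeds $1/2$. The two-constants theorem gives $|u_k(t,z)|\le2^n$, which is also true if $y=0$. So $M(t)\le(2N^2)^n$ in this case.

By \eqref{env}, $M(t)\le\max\{M(0),(2N^2)^n\}$, and $M(0)$ is bounded uniformly in $k$. The sets $U$ exhaust $\C^d$ as $N\to\infty$. So a subsequence of $u_k$ converges in $C([0,T];H(\C^d))$ to a solution $u$ of \eqref{kol}, with $|u|\le1$ on $\R^d$. Then $u(T-t,X_t)$ is a bounded local martingale, and \eqref{formula} follows.\qed

\section{Two results from the literature}

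\begin{theorem}[H\"ormander \cite{Hor}, in the form given by Demailly \cite{Dem}]\label{thm:hor}
Let $U\subseteq\C^d$ be open and pseudoconvex, and let $\varphi\in C^2(U;\R)$ have positive definite complex Hessian. Let $|\cdot|_\varphi$ be the norm on $(0,1)$-forms dual to this Hermitian form. For every $\bar\partial$-closed $(0,1)$-form $\beta$ with $\int_U|\beta|_\varphi^2e^{-\varphi}<\infty$, there is $v$ such that
\[
\bar\partial v=\beta\qquad\text{and}\qquad\int_U|v|^2e^{-\varphi}\le\int_U|\beta|_\varphi^2e^{-\varphi}.
\]
\end{theorem}

\begin{lemma}[{\cite[Lemma~4.1.1]{Paz}}]\label{lem:pazy}
If $v:[0,T]\to\C$ is continuous and $\int_0^Te^{nt}v(t)\,dt$ is bounded over $n\in\mathbb N$, then $v=0$.
\end{lemma}

\end{document}
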